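# Overlaps of the ABJM domain wall with all eigenstates of the scalar spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1/2 BPS domain walls of ABJM theory define matrix product states of an alternating $SU(4)$ spin chain. We determine their overlaps with every eigenstate, for any bond dimension. The result includes singular solutions of the Bethe equations, where the known Gaudin determinant formula is undefined, and descendants in all $SU(4)$ multiplets. It consists of a $2\times2$ determinant of $Q$-functions and a ratio of two Jacobians of the fusion relations. We prove that neither Jacobian vanishes. The derivation does not use Bethe vectors.

## 1. Introduction

Tree-level one-point functions in holographic defect theories are overlaps between spin chain eigenstates and matrix product states (MPS) [1,2]. When the MPS is integrable [3], these overlaps can often be found in closed form. For ABJM theory, the MPS of the 1/2 BPS domain walls, of bond dimension $q-1$, were introduced in [4]. The overlap for $q=2$ follows from [5]. Gombor and Kristjansen proposed and tested a formula for all $q$ [6]. Gombor has since given a universal formula for integrable MPS of rational chains and proved it for a broad class of $\mathfrak{gl}(N)$ states [7].

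These results use Gaudin determinants and require regular Bethe roots. The Gaudin matrix has poles at the singular roots $u=\pm i/2$, which already occur for one of the two singlets of the four-site chain. The results also refer to highest weight states, whereas in a non-singlet multiplet it is a descendant that has a one-point function. Chiral primaries were treated in [4], and descendants in other models in [8]. For regular roots the descendant overlaps are implicit, up to a group theory factor, in the rotated MPS of [6]. Separation of variables gives determinant formulas without Bethe roots for the dimer state [9], but for a twisted, inhomogeneous chain.

Here we prove one formula that holds for all eigenstates of the homogeneous, untwisted chain. We draw on several known ideas: fusion relations as equations for the spectrum [10], companion twists [11], residues as scalar products [12], the contour integrals of functional separation of variables [9], dressing of boundary states [2,13], and determinants of $Q$-functions [14].

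Section 2 describes the model. Section 3 shows that the MPS solves the Baxter equation. Section 4 states and proves the overlap formula, and section 5 compares it with earlier results and direct computations. We conclude in section 6.

## 2. The model

Let $V=\mathbb C^4$. Scalar single-trace operators are states in $\mathcal H=(V\otimes V^*)^{\otimes L}$ [15], with sites $1,\bar1,\dots,L,\bar L$. We take $L\ge2$, since $L=1$ is elementary. The dimer state $\langle\delta|$ contracts each site $j$ with $\bar j$.

Let $S^1,S^2$ be bosonic annihilation operators and $W_n$ their space of $n$ quanta. The domain wall state of [4,6] is

$$
\langle \mathrm{MPS}_q|=\mathrm{tr}_{W_{q-2}}\langle\delta|M_L\cdots M_1,\qquad M=\sum_{\alpha,\beta=1}^2e_{\alpha\beta}\otimes S^\alpha S^\dagger_\beta , \tag{1}
$$

with components $\mathrm{tr}\,S^{\alpha_1}S^\dagger_{\beta_1}\cdots S^{\alpha_L}S^\dagger_{\beta_L}$. Normalized overlaps with it are one-point functions, up to a prefactor depending only on $L$, the coupling and the distance to the wall.

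The state (1) is invariant under $H=S(U(2)\times U(2))$, so only $H$-singlets contribute. By the Cartan–Helgason theorem, a multiplet contains an $H$-singlet exactly when its highest weight is

$$
(a,b,-b,-a),\qquad a\ge b\ge0,
$$

and the singlet is then unique.

For the auxiliary space $\Lambda^kV$, let $E=\sum_{A,B} e_{AB}\otimes e_{BA}$ act on a site $V$ and on $\Lambda^kV$. Let $\bar E$ be its partial transpose, acting on a site $V^*$. For $k=1$, $E$ is the permutation $P$. With $\zeta_k=(3-k)/2$ and a twist matrix $G$, define

$$
t_k(x)=\mathrm{tr}_{\Lambda^kV}\,G\,\mathcal L_{k}^{(L)}(x)\cdots\mathcal L_{k}^{(1)}(x),\qquad \mathcal L_k(x)=(x+\zeta_k-\bar E)(x-\zeta_k+E). \tag{2}
$$

These are commuting polynomials of degree $2L$, with $t_0=(x^2-9/4)^L$ and $t_4=t_0\det G$. At $G=1$ they generate the ABJM Hamiltonian. We use four properties.

**(a)** Conjugating $G$ conjugates $t_k$ by the global $GL(4)$ action.

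**(b)** For $G\in SU(4)$, duality of $\Lambda^kV$ and $\Lambda^{4-k}V$ gives $t_k(x)^\dagger=t_{4-k}(-\bar x)$. Hence there is an orthonormal basis of joint eigenvectors, which we call eigenstates.

**(c)** The reflection $j\leftrightarrow\overline{L+1-j}$ maps $t_k(x;G)$ to $t_k(-x;G^t)$, as one sees by transposing the auxiliary space. It preserves the space of $H$-singlets.

**(d)** Both $\langle\delta|t_k(x)$ and $t_k(x)|\delta\rangle$ are even in $x$. Indeed, $E$ and $\bar E$ agree on a dimer, and $(x+\zeta-E)(x-\zeta+E)$ is even.

We also write $t_k$ for eigenvalues. An eigenvalue is *even* if $t_1,t_2,t_3$ are all even. This replaces the pairing condition on Bethe roots.

## 3. The integrability of the MPS

### 3.1 Fusion relations

The standard fusion identity says that $\Lambda^{k+1}V\subset V\otimes\Lambda^kV$ is invariant under the left side of

$$
\mathcal L_1(x)\,\mathcal L_k\big(x-\tfrac{k+1}2\big)\Big|_{\Lambda^{k+1}V}=(x-2)(x+1)\,\mathcal L_{k+1}\big(x-\tfrac k2\big). \tag{3}
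$$

Write $t^{[m]}=t(z+m/2)$ and $t=t(z)$, and set

$$
\begin{aligned}
\Phi_1^\pm&=t_1^{[\pm2]}t_1-t_0^{[\pm1]}t_2^{[\pm1]},\qquad\qquad \Phi_3^\pm=t_1^{[\pm2]}t_3^{[\mp2]}-t_0^{[\pm1]}t_4^{[\mp1]},\\
\Phi_2&=t_1^{[2]}t_1t_1^{[-2]}-t_0^{[1]}t_2^{[1]}t_1^{[-2]}-t_0^{[-1]}t_2^{[-1]}t_1^{[2]}+t_0^{[1]}t_0^{[-1]}t_3 .
\end{aligned}
$$

**Lemma 1.** For every $G$, as $z\to0$,

$$
\Phi_1^\pm=O(z^L),\qquad \Phi_2=O(z^{2L}),\qquad \Phi_3^\pm=O(z^L). \tag{4}
$$

*Proof.* Shift $\zeta_k\to\zeta_k+\theta_j$ in the $j$-th pair of sites, with generic $\theta_j$. At $x=1+\theta_j$, site $j$ contributes $P(E-1)$ to the product in (3). Its image lies in $\Lambda^{k+1}V$, so the trace over the quotient vanishes. This gives the relations of [10],

$$
t_1^{[2]}t_k^{[1-k]}=t_0^{[1]}t_{k+1}^{[2-k]}\qquad\text{at }z=\theta_j .
$$

Thus $\Phi_1^+$, $\Phi_3^+$ and

$$
\Phi_2=t_1^{[-2]}\Phi_1^+-t_0^{[-1]}\big(t_1^{[2]}t_2^{[-1]}-t_0^{[1]}t_3\big)
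$$

vanish at each $\theta_j$. By (c), $\Phi_1^-$, $\Phi_3^-$ and $\Phi_2$ vanish at each $-\theta_j$. Now let $\theta_j\to0$. ∎

### 3.2 The Baxter equation

For an eigenvalue with $\det G=1$, define

$$
(Df)(x)=\sum_{k=0}^4(-1)^k\,t_k\big(x+\tfrac{k+3}2\big)f(x+k).
$$

**Lemma 2.** Suppose $Df=0$ near the integers and $f$ is holomorphic at large positive integers. Then its only poles at integers are at $0$ and $-1$, of order at most $L$. This follows from (4) alone. It therefore remains true to first order under any variation of $t_1,t_2,t_3$ that preserves (4) to first order.

*Proof.* Put $f_m=f(z+m)$ and solve the recursion downwards. The coefficient $t_0^{[2m+3]}$ of $f_m$ vanishes at $z=0$ only for $m=0,-3$, and then to order $L$. So $f_0$ and $f_{-1}$ are $O(z^{-L})$, and $r=t_1^{[2]}f_0-t_0^{[1]}f_{-1}$ is regular. The next three steps give

$$
\begin{aligned}
t_0^{[1]}t_0^{[-1]}f_{-2}&=\Phi_1^+f_0+O(1),\\
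t_0^{[1]}t_0^{[-1]}t_0^{[-3]}f_{-3}&=\Phi_2f_0-\Phi_1^-r+t_0^{[1]}\Phi_3^-f_1+O(z^L),\\
t_0^{[1]}t_0^{[-5]}f_{-4}&=\Phi_3^+f_0+O(1).
\end{aligned}
$$

By (4), $f_{-2},f_{-3},f_{-4}$ are regular. Finally, $f_{-1}$ enters the equation for $f_{-5}$ multiplied by $t_4^{[-3]}=O(z^L)$. ∎

Mukhin, Tarasov and Varchenko proved that the generating operator of the transfer matrices has a basis of quasi-exponential solutions, for any invertible twist and any tensor product of polynomial evaluation modules [16]. Up to a rational gauge factor, $D$ is their operator for the reflected chain. Together with Lemma 2, this shows that for diagonal $G\in SU(4)$ there is a basis of solutions

$$
f(x)=\frac{g^{-x}Q(x)}{(x(x+1))^L}, \tag{5}
$$

where $Q$ is a polynomial and $g$ runs over the eigenvalues of $G$ with multiplicity.

The leading term of $D$ at infinity is the Capelli determinant for the eigenspace of $g$ (cf. [16]). Hence the degrees of these $Q$ are $L+i-1-\lambda_i$, where $\lambda$ is the highest weight of the state under the $\mathfrak{gl}$ of that eigenspace. In particular, at $G=1$ the eigenvalue determines the highest weight. For $(a,b,-b,-a)$ the degrees are

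$$
(\ell_1,\ell_2,\ell_3,\ell_4)=(L-a,\ L+1-b,\ L+2+b,\ L+3+a).
$$

We write $Q_1,Q_2$ for monic numerators of degrees $\ell_1,\ell_2$.

### 3.3 The MPS solves the Baxter equation

Let $\Pi=\mathrm{diag}(1,1,0,0)$. For $y-x-1=n\in\mathbb Z_{\ge0}$, set

$$
\mathcal M(x,y)=xy+2(x\Pi+M),\qquad \langle\Psi(x,y)|=\mathrm{tr}_{W_n}\langle\delta|\mathcal M_L\cdots\mathcal M_1 .
$$

This is the family of $K$-matrices of [6], reparametrized, and $\langle\Psi(0,q-1)|=2^L\langle\mathrm{MPS}_q|$.

In terms of the spin generators $\vec s$ on $W_n$, we have $\mathcal M=xy+\Pi(x+y+1+2\vec s\cdot\vec\sigma)$. The trace of $m$ spin generators is $(y-x)$ times an even polynomial in $y-x$ of degree at most $m$. So $\langle\Psi(x,y)|$ extends to an antisymmetric polynomial of degree at most $L+1$ in each variable. Its coefficient of $x^Ly^{L+1}$ is $\langle\delta|$.

**Proposition 3.** Let $\psi$ be an eigenstate for $G=\mathrm{diag}(\kappa,\kappa,\kappa^{-1},\kappa^{-1})$ with $|\kappa|=1$, and let $F(x,y)=\langle\Psi(x,y)|\psi\rangle$. For each $y$, $D$ annihilates $\kappa^{-x}F(x,y)/(x(x+1))^L$.

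*Proof.* Let $\mathsf d=\sum_{\alpha=1}^2S_\alpha^\dagger\iota_\alpha$ be the Koszul differential $\Lambda^kV\otimes W_n\to\Lambda^{k-1}V\otimes W_{n+1}$. First take $k=1$, and label the auxiliary copy of $V$ by $0$. The oscillator algebra gives

$$
\mathsf dM_0=(y-x)\mathsf d,\qquad M_j\mathsf d=\mathsf dM_j+\Pi_j\mathsf dP,\qquad \mathsf dM_jP=\mathsf dM_j+\Pi_j\mathsf d(P-1).
$$

Expanding, and using $P\mathcal M_j=\mathcal M_0P$, we find

$$
\mathsf d\,(x+2-P)\,\mathcal M_j(x,y)\,(x+P)=(x+1)(x+2)\,\mathcal M_j(x-1,y)\,\mathsf d .
$$

Applied to one dimer, the left side is $\mathsf d\,\langle\delta|\mathcal M(x,y)\mathcal L_1(x+1)$. Combining this with (3) shows that $\mathsf d$ intertwines the two-site tensors

$$
\frac{\langle\delta|\mathcal M(x+k,y)\,\mathcal L_k\big(x+\frac{k+3}2\big)}{(x+k)(x+k+1)}\quad\text{on}\quad\Lambda^kV\otimes W_{n-k},\qquad k=0,\dots,4 .
$$

It also intertwines the operators $G\otimes\kappa^{n-k}$. For $n\ge4$ the Koszul complex is exact, so the alternating sum of the traces of the $L$-fold products vanishes. This is the claim for these $n$, and polynomiality gives it for all $x,y$. ∎

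At $\kappa=1$, the numerators of degree at most $L+1$ are spanned by $Q_1,Q_2$. Antisymmetry then forces

$$
F(x,y)=\mathcal N\,\big(Q_1(x)Q_2(y)-Q_2(x)Q_1(y)\big) \tag{6}
$$

for a constant $\mathcal N$. For $\kappa\ne\pm1$ and an $H$-singlet, the two numerators with $g=\kappa$ have degrees $L$ and $L+1$. In that case $F$ is their antisymmetric product, normalized by its coefficient $\langle\delta|\psi\rangle$ of $x^Ly^{L+1}$.

## 4. The overlap formula

We linearize (4) in the following variations $(\dot t_1,\dot t_2,\dot t_3)$, where $m=2L-4+n+s$:

$$
v_{0,s}=(0,x^m,0),\qquad v_{1,s}=(x^m,0,-x^m),\qquad v_{2,s}=\big(x^m,\ 2x^m+\tfrac{m-1}4x^{m-2},\ x^m\big).
$$

The term $\frac{m-1}4x^{m-2}$ is included only for odd $m$.

The $6L$ variations with $0\le m<2L$ are the *standard columns*. Six of them have $s>0$, and we call these *high*. Let $h_o$ and $h_e$ be the odd and the even one of the numbers $a-b+1$ and $a+b+2$. We replace the high columns by *new* ones as follows.

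| parity of $m$ | replacements |
|---|---|
| even | $v_{1,1}\to v_{1,h_o}$, $\ v_{0,2}\to v_{0,h_e}$ |
| odd | $v_{1,2}\to v_{1,h_e}$, $\ v_{2,1}\to v_{2,h_o}$, $\ v_{0,1}\to v_{0,2b+1}$, $\ v_{0,3}\to v_{0,2a+3}$ |

For singlets nothing changes.

At an even eigenvalue, let $J_+$ and $J_-$ be the $3L\times3L$ determinants formed from the columns with even and odd $m$, respectively. Their rows are:

- the coefficients of $z^0,\dots,z^{L-1}$ in $\dot\Phi_1^+$;
- the $L$ coefficients of $\dot\Phi_2$ below $z^{2L}$ that have the parity of $m$;
- the coefficients of $z^0,\dots,z^{L-1}$ in $\dot\Phi_3^+$.

**Theorem.** Let $\psi$ be a normalized eigenstate of the untwisted chain which is an $H$-singlet in a multiplet $(a,b,-b,-a)$. If its eigenvalue is not even, then $\langle\mathrm{MPS}_q|\psi\rangle=0$ for all $q$. If it is even, then $J_+\ne0$, $J_-\ne0$, and for all $q\ge2$

$$
\boxed{\ \langle\mathrm{MPS}_q|\psi\rangle=\sqrt{\left|\frac{J_-}{J_+}\right|}\ \Big(Q_1(0)\,Q_2(q-1)-Q_2(0)\,Q_1(q-1)\Big)\ } \tag{7}
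$$

up to a phase independent of $q$.

By (6), in the even case we must show that $|\mathcal N|^2=4^L|J_-/J_+|$. We first find the dimer overlap for arbitrary twist, and then remove the twist. We write $J^0_\pm$ for the determinants with standard columns. We write $J^0$ and $J$ for the full $6L\times6L$ determinants with standard and with replaced columns. At an even eigenvalue these are constant multiples of $J_+^0J_-^0$ and $J_+J_-$.

### 4.1 The dimer overlap

Regard the $6L$ non-leading coefficients of $t_1,t_2,t_3$ as unknowns in the $6L$ equations (4). Give the coefficients of $t_k$ weight $k$. The terms of top weight are obtained by setting $G=0$, so that $\deg t_k<2L$ and $t_4=0$.

This top-weight system has only the zero solution. To see this, let $p_\pm$ be the order of $t_1^{[\pm2]}$ at $z=0$, or $L$ if that is smaller.

- The equations $\Phi_3^\pm$ give $t_3$ zeros of order $L-p_\pm$ at $\mp1$.
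- By $\Phi_1^\pm$, $t_2^{[\pm1]}$ has order at least $p_\pm$. So $\Phi_2$ gives $t_3$ a zero of order $p_++p_-$ at $0$. Hence $t_3=0$.
- When $t_3=0$, we have $t_0^{[1]}t_0^{[-1]}t_2^{[1]}t_2^{[-1]}=\Phi_1^+\Phi_1^--t_1\Phi_2=O(z^{2L})$. Hence $t_2=0$, and then $\Phi_2$ gives $t_1=0$.

The theory of global residues [17] now gives the following facts.

- The quotient $\mathcal A_G$ of the polynomial ring by (4) has dimension $4^{2L}=\dim\mathcal H$.
- It carries a functional $\mathrm{Res}$, polynomial in $G$, whose pairing $\mathrm{Res}(ff')$ is non-degenerate. A simple solution contributes $f/J^0$ to $\mathrm{Res}f$.
- Up to scale, $\mathrm{Res}$ is the only functional on $\mathcal A_G$ that vanishes in weights below $6L$. In weight $6L$ it is independent of $G$.

The same holds for the system restricted to even $t_k$, with $\mathrm{Res}_+$, $J_+^0$ and weight $3L$.

Call the eigenvalue of $\rho=\frac12\mathrm{diag}(3,1,-1,-3)$ on $\mathcal H$ the *height*. Let $|-\rangle$ and $\langle+|$ be the vector of height $-3L$ and the covector of height $3L$. The dimer has height $0$.

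Take $G$ to be $\mathsf e=e_{12}+e_{23}+e_{34}$ plus a lower triangular matrix. Since $t_k$ has degree $k$ in $G$, property (a) shows that it raises the height by at most $k$. The part that raises it by exactly $k$ depends only on $\mathsf e$. Using (d), we conclude that for every polynomial $f$ in the transfer matrices

$$
\langle+|f|-\rangle=C\,\mathrm{Res}f,\qquad\langle\delta|f|-\rangle=C_1\mathrm{Res}_+f,\qquad\langle+|f|\delta\rangle=C_2\mathrm{Res}_+f, \tag{8}
$$

with constants independent of $G$.

The constant $C$ is nonzero. Indeed, $(2-\bar E)^2=4$ for $k=1$, which makes $t_1(1)t_3(1)$ a multiple of the twisted two-site translation. For $G=1+\mathsf e$, its $3L$-th power is a multiple of the global action of $G^3$. This has a nonzero matrix element between $|-\rangle$ and $\langle+|$.

By non-degeneracy and equality of dimensions, $f\mapsto f|-\rangle$ therefore identifies $\mathcal A_G$ with $\mathcal H$.

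**Proposition 4.** For every $G$, $\langle\delta|f|\delta\rangle=c\,\mathrm{Res}_+(fJ^0_-)$, where $c$ is a constant with $|c|=4^L$.

*Proof.* A unitary $G$ with distinct eigenvalues is conjugate to a companion matrix, to which (8) applies. By (b), $\mathcal A_G$ is semisimple. So all solutions are simple and all spectral projectors $\pi$ have rank one. For an even solution, (8) gives

$$
\langle\delta|\pi|\delta\rangle=\frac{\langle\delta|\pi|-\rangle\langle+|\pi|\delta\rangle}{\langle+|\pi|-\rangle}=c\,\frac{J^0_-}{J^0_+}.
$$

For other solutions it gives zero. Both sides of the claim are polynomial in $G$, so it holds for all $G$.

To find $c$, take $G=\mathrm{diag}(1,0,0,0)$. An even solution with $t_1(1)\ne0$ has $t_3=0$ by $\Phi_3^\pm$, then $t_2=0$ by $\Phi_1^\pm$ and $\Phi_2$, and then $t_1=x^{2L}$ by $\Phi_2$.

The linearization at this solution is block triangular. Modulo $z^L$, $\dot\Phi_3^+$ is a unit times $\dot t_3^{[-2]}$. The equation $\dot\Phi_2$ contains $\dot t_1$ multiplied by an even unit. After $\dot t_1$ is eliminated, $\dot\Phi_1^+$ is a unit times $\dot t_2^{[-1]}$, plus terms in $\dot t_3$. Multiplication by $x$ turns even variations into odd ones. It has determinants $(-1)^L$ and $(-\frac12)^L$ on the $L$ Taylor coefficients at $-1$ and $-\frac12$. Hence $|J^0_-/J^0_+|=2^{-L}$.

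For large $n$, the polynomial $f=t_1(1)^{nL}$ isolates this solution. The quantity $\langle\delta|f|\delta\rangle$ is a vertex model on a cylinder. Each $V$ line winds $n$ times across the vertical $V^*$ lines, and the dimers join it to its partner at both ends. The twist cuts the $V$ lines at a seam and fixes their colour there to $1$.

The first crossing of each $V$ line is with its partner and gives $2-4=-2$. Reverse the orientation of the $V^*$ lines, so that every other crossing has weight $2-P$. The remaining diagram has no oriented cycles, and all lines enter with colour $1$. Each of these crossings therefore gives $2-1=1$. Thus $\langle\delta|f|\delta\rangle=(-2)^L$ and $|c|=4^L$. ∎

### 4.2 Turning on a small twist

Each untwisted eigenvalue belongs to a single multiplet. To see this, take $G=1+\mathsf e$. The $t_k$ then differ from the untwisted ones by terms that raise the height. A generalized eigenspace is filtered by height, and its top layer consists of eigenvectors, one for each multiplet with that eigenvalue. But $\mathcal H\simeq\mathcal A_G$ has a non-degenerate invariant pairing, so it has only one eigenvector for each eigenvalue.

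Now put $\eta=i\varepsilon$ and $G=e^{\eta\chi}$, with $\chi$ real, diagonal and traceless. For

$$
\chi_0=\mathrm{diag}(1,1,-1,-1)
$$

the twist commutes with $H$. Hence $\psi$ continues to a unique $H$-singlet eigenstate $\psi(\varepsilon)$. By (c) and this uniqueness, its eigenvalue is even for small $\varepsilon$ exactly when that of $\psi$ is.

If it is not even, then $\langle\delta|\psi(\varepsilon)\rangle=0$ by (d). So $F=0$ for small $\varepsilon\ne0$, and hence also at $\varepsilon=0$. This proves the first assertion of the theorem. From now on the eigenvalue of $\psi$ is even.

For any $\chi$, consider twisted eigenvalues tending to that of $\psi$. We pass to subsequences when necessary. Put

$$
\xi=\eta x,\qquad\vartheta=\xi\partial_\xi,\qquad A=a+\tfrac32,\qquad B=b+\tfrac12,\qquad(\alpha_1,\dots,\alpha_4)=(-A,-B,B,A).
$$

The operator $D$ is a determinant of first-order difference operators [16], so it has the usual Gaudin limit

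$$
\eta^{2L-4}D\to\xi^{L-5/2}\,\mathcal D\,\xi^{L-3/2},\qquad\mathcal D=\sum_{s=0}^4\xi^{s/2}p_s(\vartheta)\,\xi^{s/2},\qquad\deg p_s\le4-s. \tag{9}
$$

The coefficient of $\vartheta^{4-s}$ in $p_s$ is fixed by the characteristic polynomial of $\chi$. The term $p_0=(\vartheta^2-A^2)(\vartheta^2-B^2)$ is the Capelli determinant of the multiplet.

**Lemma 5.** There is a basis $f_1,\dots,f_4$ of solutions with the following two limits. At fixed $x$, $f_i$ tends to an untwisted solution with monic numerator of degree $\ell_i$. At fixed $\xi\neq0$,

$$
\eta^{\ell_i-2L}f_i\to\xi^{3/2-L}w_i(\xi),\qquad\mathcal Dw_i=0,\qquad w_i=\xi^{\alpha_i}(1+O(\xi)).
$$

*Proof.* The numerators $g^{-x}Q(x)$ in (5) have bounded degree. As functions of $\xi$ they therefore lie in a fixed finite-dimensional space of quasi-exponentials. This space has a basis $\beta_n=\xi^n(1+O(\xi))$, $n=0,1,\dots$. Write a basis of numerators as $\sum_nc_{in}\eta^{-n}\beta_n$.

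In either limit, the four-dimensional space of numerators tends to the corresponding space for the limiting equation. At fixed $x$ the limit has degrees $\ell_i$. At fixed $\xi$ it has orders of vanishing $\ell_i$. In both cases the minor with columns $\ell_1,\dots,\ell_4$ is nonzero in the limit. If we normalize $c_{i\ell_j}=\delta_{ij}$, then both $c_{in}$ and $\eta^{\ell_i-n}c_{in}$ stay bounded. This gives both statements. ∎

### 4.3 The Jacobians at small twist

Define dual solutions $f^i$ by

$$
\sum_if_i(x+k)f^i(x)=\frac{\delta_{k4}}{t_4(x+\frac72)},\qquad k=1,\dots,4 .
$$

The Casoratian of the $f_i$ is a constant times $(x(x+1)(x+3)(x+4))^{-L}$. So all poles of $f^i$ lie at a fixed finite set of integers. For a variation $\dot t$, set

$$
m^i_j(\dot t)=\frac1{2\pi i}\oint f^i\,\dot Df_j\,dx ,
$$

where the contour encloses all poles.

*These functionals vanish whenever $\dot t$ solves the linearization of (4).* Indeed, variation of constants solves $D\dot f_j=-\dot Df_j$ by $\dot f_j=\sum_ic_if_i$, with $c_i(x+1)-c_i(x)=-f^i\dot Df_j$. Take the $c_i$ holomorphic at large positive integers. By Lemma 2 they are holomorphic at large negative integers as well. Summing the difference equation shows that the residues of $f^i\dot Df_j$ add up to zero.

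We evaluate $m^i_j$ for $i>j$ in two ways. Put

$$
h=\ell_i-\ell_j,\qquad\mu=\tfrac12(\alpha_i+\alpha_j),\qquad O_{n,s}=\xi^{s/2}\vartheta^n\xi^{s/2}.
$$

The variation $v_{n,s}$ changes $\mathcal D$ by $\eta^{-s}\kappa_nO_{n,s}$ at leading order, with $(\kappa_0,\kappa_1,\kappa_2)=(1,2,-1)$. The extra term in $v_{2,s}$ is chosen to give exactly this ordering. We need $n=2$ with $s>0$ only for odd $m$.

The rescaled $f^i$ tends to $\gamma_i\xi^{3/2-L}w^i$, where $w^i=\xi^{-\alpha_i}(1+O(\xi))$ and $\gamma_i^{-1}=\prod_{j\ne i}(\ell_i-\ell_j)$. The same constant $\gamma_i$ leads the large-$x$ expansion of $f^i$ at $\varepsilon=0$.

On a fixed contour, $m^i_j$ has a finite limit as $\varepsilon\to0$. The residue at infinity gives

$$
m^i_j(v_{n,s})\to\gamma_i\kappa_n\,\mu^n\,\delta_{s,h}\qquad(s\le h). \tag{10}
$$

On the contour $|\xi|=1$, Lemma 5 gives instead

$$
m^i_j(v_{n,s})=\eta^{h-s}\big(\gamma_i\kappa_n[O_{n,s}]_{ij}+o(1)\big), \tag{11}
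$$

where $[O]_{ij}$ is the constant term of $w^iOw_j$. For $s\le0$ we use only the resulting bound $O(\varepsilon^{h-s})$.

The six pairs $(h,\mu)$ are

$$
(h_o,\pm h_e/2),\qquad(h_e,\pm h_o/2),\qquad(2b+1,0),\qquad(2a+3,0).
$$

By (10), the limit of the matrix $m(\mathrm{new})$ of these functionals on the six new columns is block triangular in $h$. Its diagonal blocks are invertible, including when $h_o=2b+1$.

The functionals are linear combinations of the rows of the linearized system. Take them as six of its rows, and use them to clear the new columns from the remaining rows. Laplace expansion then gives

$$
J^0\det m(\mathrm{new})=\sum_I\pm\det m(I)\;J_I . \tag{12}
$$

Here $I$ runs over sets of six standard columns, and $J_I$ is $J^0$ with these replaced by the new ones. By (11), every term is of higher order in $\varepsilon$ than $\varepsilon^{\sum h-\sum s}$, with $s$ summed over the high columns, except the term in which $I$ consists of those columns. Hence

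$$
J^0(\varepsilon)=\eta^{\sum h-\sum s}\big(R\,J+o(1)\big),\qquad\textstyle\sum h-\sum s=6a+2b. \tag{13}
$$

The finite constant $R$ is the determinant of the coefficients in (11) on the high columns, divided by the limit of $\det m(\mathrm{new})$.

**Lemma 6.** $J_+J_-\ne0$.

*Proof.* Choose $\chi$ with distinct entries. Then $G$ is conjugate to $1+\varepsilon G'(\varepsilon)$, where $G'$ is a companion matrix analytic in $\varepsilon$. The conjugating matrix and its inverse stay bounded. In this frame the rank-one projector $\pi$ on our twisted eigenvalue is bounded, by (b). Conjugating (8) by $\varepsilon^\rho$ gives

$$
\langle+|\pi|-\rangle=C\,\varepsilon^{6L}/J^0(\varepsilon).
$$

Let $\mathcal P(\varepsilon)$ project on all eigenvalues that tend to the eigenvalue of $\psi$. It is analytic in $\varepsilon$. Its $n$-th Taylor coefficient raises the height by at most $n$, because the same is true of the $t_k$. Since $\mathcal P^2=\mathcal P$, the first nonzero Taylor coefficient of $\mathcal P|-\rangle$ lies in the multiplet of $\psi$, where heights are at least $-3a-b$. Therefore $\mathcal P|-\rangle=O(\varepsilon^{3L-3a-b})$, and likewise for $\langle+|\mathcal P$.

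As $\pi=\mathcal P\pi\mathcal P$, it follows that $|J^0(\varepsilon)|\ge\mathrm{const}\cdot|\varepsilon|^{6a+2b}$ with a positive constant. Comparing with (13) gives $J\ne0$. ∎

### 4.4 The normalization

Return to $\chi_0$ and $\psi(\varepsilon)$, and put $\mathcal B=\vartheta^2-\xi^2$. We claim that

$$
\mathcal D=(\mathcal B-A^2)(\mathcal B-B^2). \tag{14}
$$

Evenness of the $t_k$ implies $p_s(-\vartheta)=(-1)^sp_s(\vartheta)$ in (9). So the two sides can differ only by $c'O_{1,1}+c''\xi^2$. The exponents of solutions $e^{\pm\xi}\xi^r$ at infinity then obey

$$
4(r+\tfrac12)(r+\tfrac32)\pm c'+c''=0 .
$$

For each sign there are two numerators, of distinct degrees $r+L+\frac32\le L+1$. The equation shows that these degrees sum to $2L+1$, so they are $L$ and $L+1$. This forces $c'=c''=0$ and proves (14).

Adding multiples of $\eta^{\ell_j-\ell_i}f_j$ with $j>i$ to $f_i$ does not affect its limit at fixed $x$. We may therefore take $w_i=\omega_{\alpha_i}$, where $\omega_\alpha=\xi^\alpha(1+O(\xi^2))$ is the Bessel series with $\mathcal B\omega_\alpha=\alpha^2\omega_\alpha$. The operator $\mathcal B$ is symmetric under the constant-term pairing, so the dual basis is $w^i=\omega_{-\alpha_i}$.

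The product formula for Bessel functions [18, §5.41] reads

$$
\omega_\alpha\omega_\beta=\xi^{\alpha+\beta}\sum_k\frac{(\alpha+\beta+k+1)_k}{k!\,(\alpha+1)_k(\beta+1)_k}\Big(\frac\xi2\Big)^{2k}.
$$

It shows that $[\xi^s]_{ij}\ne0$ when $1\le s\le h$ and $s\equiv h \pmod 2$. For the opposite parity, $[O_{n,s}]_{ij}=0$. It also gives

$$
|[\xi]_{41}|=\frac1{(2a+1)!!^{\,2}},\qquad|[\xi]_{32}|=\frac1{(2b-1)!!^{\,2}} .
$$

Evaluating the pairing on $[\mathcal B,\xi^s]$, $\{\mathcal B,\xi\}$ and $[\mathcal B,O_{1,1}]$ yields

$$
\begin{aligned}
[O_{1,s}]&=\frac{\alpha_i^2-\alpha_j^2}{2s}[\xi^s],\\
[O_{2,1}]-[\xi^3]&=\frac{2\alpha_i^2+2\alpha_j^2-1}4[\xi],\\
[O_{2,1}]+[\xi^3]&=\frac{(\alpha_i^2-\alpha_j^2)^2}4[\xi].
\end{aligned} \tag{15}
$$

Now apply the argument of (12) separately to the two parities. For the even columns use $m^2_1,m^3_1$. For the odd columns use $m^2_1,m^3_1,m^3_2,m^4_1$. Label $m^2_1$ and $m^3_1$ by $o$ and $e$ according to the parity of $h$, and put $\Delta=A^2-B^2=h_oh_e$.

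The factors $\gamma_i$ and $\kappa_n$ cancel between the high and the new columns. Omitting them, (10), (11) and (15) give the following determinants, up to sign.

| | high columns | new columns | power of $\eta$ |
|---|---|---|---|
| even | $\frac\Delta2\,[\xi]_o[\xi^2]_e$ | $\frac{h_e}2$ | $h_o+h_e-3$ |
| odd | $\frac\Delta4[\xi^2]_e\cdot\frac{\Delta^3}8[\xi]_o[\xi]_{32}[\xi]_{41}$ | $\frac{h_o}2\big(\frac{h_e}2\big)^2$ | $h_o+h_e+2A+2B-7$ |

The factor containing $\Delta^3/8$ is the $3\times3$ block with rows $o,32,41$ and columns $\xi,\xi^3,O_{2,1}$. All entries of the table are nonzero. By Lemma 6, $J^0_+(\varepsilon)\ne0$ for small $\varepsilon\neq0$, and Proposition 4 gives

$$
|\langle\delta|\psi(\varepsilon)\rangle|^2=4^L\left|\frac{J_-}{J_+}\right|\frac{\varepsilon^{2a+2b}}{Z^2}\,(1+o(1)),\qquad Z=\frac{2\,(2a+1)!!\,(2b-1)!!}{\Delta}. \tag{16}
$$

It remains to relate this to $\mathcal N$. By (14), the numerators accompanying $\kappa^{-x}=e^{-\xi}$ tend to the span of

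$$
\xi^{L-a}\,\theta_{a+1}(\xi),\qquad\xi^{L+1-b}\,\theta_b(\xi),
$$

where $\theta_n=\xi^n+\frac{n(n+1)}2\xi^{n-1}+\dots+(2n-1)!!$ is the reverse Bessel polynomial. In their antisymmetric product, the coefficient of $\xi^L\xi'^{L+1}$ is $\Delta/2$. The coefficient of $\xi^{\ell_1}\xi'^{\ell_2}$ is $(2a+1)!!\,(2b-1)!!$. By Proposition 3, the coefficient of $x^{\ell_1}y^{\ell_2}$ in $F$ is therefore

$$
\langle\delta|\psi(\varepsilon)\rangle\,\eta^{-a-b}\,(Z+o(1)).
$$

By (6), this coefficient tends to $\mathcal N$. Combining with (16), the factor $Z$ cancels and $|\mathcal N|^2=4^L|J_-/J_+|$. Setting $(x,y)=(0,q-1)$ in (6) proves the theorem. ∎

## 5. Validation

We first recover the sum in [6]. Since $\mathcal M(x-1,x)$ is divisible by $x$, equation (6) implies

$$
Q_1(x-1)Q_2(x)-Q_2(x-1)Q_1(x)=(a-b+1)\,x^L\,Q_{12}(x),
$$

with $Q_{12}$ monic of degree $L-a-b$. If $Q_1$ has no zeros at $0,\dots,q-1$, the bracket in (7) can be written as the telescoping sum

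$$
(a-b+1)\sum_{k=1}^{q-1}k^L\,Q_{12}(k)\,\frac{Q_1(0)\,Q_1(q-1)}{Q_1(k-1)\,Q_1(k)} .
$$

This is the sum of [6]. Here $Q_1$ is the Baxter polynomial of an outer node at $u=-i(x+\frac12)$, and $Q_{12}$ is that of the middle node at $u=-ix$, both up to constant factors.

Next we give two $L=2$ examples, small enough to evaluate exactly by hand.

*A singular state.* The two $SU(4)$ singlets are $1\pm P$, viewed in $\mathrm{End}(V^{\otimes2})$. For $1-P$,

$$
t_1=t_3=4x^4-12x^2+4,\qquad t_2=6x^4-15x^2-\tfrac58,
$$

$$
Q_1=x(x+1),\qquad Q_2=x^3-\tfrac53x-\tfrac13 .
$$

The zeros of $Q_1$ are the singular roots $u=\pm i/2$. The determinants are $|J_+|=9\cdot2^{20}$ and $|J_-|=27\cdot2^{17}$, so (7) gives $q(q-1)/\sqrt{24}$. Directly, the state has squared norm $24$, and its overlap with (1) is $q^2(q-1)-q(q-1)^2=q(q-1)$.

*A descendant.* For the multiplet $(2,0,0,-2)$,

$$
t_1=t_3=4x^4-2x^2+2,\qquad t_2=6x^4+5x^2+\tfrac38,
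$$

$$
Q_1=1,\qquad Q_2=x(x+\tfrac12)(x+1).
$$

Now $h_o=3$ and $h_e=4$, and the determinants are $|J_+|=15\cdot2^{20}$ and $|J_-|=2^{20}$. Formula (7) gives $q(q-\frac12)(q-1)/\sqrt{15}$. This agrees with the chiral primary one-point function in [4].

## 6. Conclusion

Formula (7) gives the tree-level one-point function of every scalar single-trace conformal operator in the 1/2 BPS domain wall background, with no assumption on its Bethe roots. Its only input is the transfer matrix eigenvalue, from which $Q_1$ and $Q_2$ follow by linear algebra. The selection rule is also exact. The overlap of an $H$-singlet vanishes for all $q$ precisely when its eigenvalue is not even or $Q_1(0)=Q_2(0)=0$. Otherwise it is a nonzero polynomial in $q$ of degree at most $L+1-b$.

We have not treated operators with fermions or derivatives, or loop corrections. Since (7) uses only fusion relations and $Q$-functions, it would be interesting to seek its analogue for the full $OSp(6|4)$ chain.

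## References

[1] M. de Leeuw, C. Kristjansen, K. Zarembo, arXiv:1506.06958.

[2] I. Buhl-Mortensen, M. de Leeuw, C. Kristjansen, K. Zarembo, arXiv:1512.02532.

[3] L. Piroli, B. Pozsgay, E. Vernier, arXiv:1709.04796.

[4] C. Kristjansen, D.-L. Vu, K. Zarembo, arXiv:2112.10438.

[5] T. Gombor, arXiv:2110.07960.

[6] T. Gombor, C. Kristjansen, arXiv:2207.06866.

[7] T. Gombor, arXiv:2410.23282, arXiv:2505.20234, arXiv:2610.37285.

[8] T. Gombor, B. Pozsgay, arXiv:2101.10354; T. Gombor, Z. Bajnok, arXiv:2408.14901.

[9] S. Ekhammar, N. Gromov, P. Ryan, arXiv:2312.11612.

[10] J. M. Maillet, G. Niccoli, arXiv:1810.11885.

[11] P. Ryan, D. Volin, arXiv:1810.10996.

[12] E. Mukhin, V. Tarasov, A. Varchenko, arXiv:0910.4690.

[13] T. Gombor, C. Kristjansen, V. Moustakis, X. Qian, arXiv:2410.23117.

[14] V. Bazhanov, R. Frassek, T. Łukowski, C. Meneghelli, M. Staudacher, arXiv:1010.3699.

[15] J. Minahan, K. Zarembo, arXiv:0806.3951.

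[16] E. Mukhin, V. Tarasov, A. Varchenko, SIGMA 3 (2007) 060, arXiv:math/0703893.

[17] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, ch. 5; E. Cattani, A. Dickenstein, B. Sturmfels, *Computing multidimensional residues*, Progr. Math. 143 (1996) 135.

[18] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944).
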